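# A pigeonhole proof of the retract theorem for profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski proved that an element of a finitely generated profinite group is a test element if and only if it lies in no proper retract. We give a short proof that uses only the pigeonhole principle and the definition of a profinite group. We also show that finite generation cannot be dropped, and we give short proofs of their theorems on automorphic orbits and on the density of test elements.

## 1. Introduction

Homomorphisms of profinite groups are continuous, and generation is topological. An element $g\in G$ is a *test element* if every endomorphism of $G$ fixing $g$ is an automorphism. A *retraction* is an endomorphism $e$ with $e^2=e$, and its image is a *retract*. The retract is *proper* if it is not $G$, or equivalently if $e\neq\mathrm{id}$.

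**Theorem 1** (Snopce–Tanushevski [7, Theorem 3.5]). *The test elements of a finitely generated profinite group $G$ are exactly the elements not contained in any proper retract of $G$.*

This is the profinite analogue of Turner's theorem for free groups [9].

### Known proofs

I know three routes to Theorem 1.

**(A) The original proof** [7, Proposition 2.1(a), Lemmas 3.2 and 3.4] shows that the stable image $H=\bigcap_k\varphi^k(G)$ of an endomorphism $\varphi$ is a retract. It first bounds the number of generators of $H$. An inverse limit argument and the Hopf property then show that $\varphi|_H$ is an automorphism. Finally, it extracts convergent subsequences in a power of $G$ and in the profinite group $\operatorname{Aut}(H)$.

**(B) Reid's earlier decomposition theorem** [6, Theorem A] gives $G=\operatorname{Con}(\varphi)\rtimes H$, where $\operatorname{Con}(\varphi)=\{x:\varphi^k(x)\to1\}$, and shows that $\varphi|_H$ is an automorphism. This implies Theorem 1. Its proof uses a base of invariant open subgroups, an index computation for relative contraction groups, and further compactness arguments.

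**(C) The semigroup route** is the shortest of the three. By a theorem of Hunter [2], rediscovered by Almeida [1], $\operatorname{End}(G)$ is a profinite monoid. In a profinite monoid, $s^{n!}$ converges to an idempotent $s^\omega$; see [3, §5]. Theorem 1 follows by considering the retraction $\varphi^\omega$. I have not seen this deduction in print, but I regard it as known. Its work lies in Hunter's theorem. One constructs a base of fully invariant open subgroups, makes $\operatorname{End}(G)$ a topological monoid, and proves it profinite by Ascoli's theorem or by an inverse limit description; see Steinberg [8].

### What is new

The retraction used below is the familiar $\varphi^\omega$ of (C), and I claim no novelty for it. Leinster [4] treats the same construction for finite sets and compact metric spaces.

The simplification is in how its existence is proved. Routes (A)–(C) all rely on finite quotients on which the relevant maps act; in (A) these are inside the profiniteness of $\operatorname{Aut}(H)$. Such quotients are unnecessary. We take an *arbitrary* finite quotient map $\pi$, whose kernel need not be $\varphi$-invariant, and apply the pigeonhole principle to
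$$\pi\varphi,\ \pi\varphi^2,\ \pi\varphi^3,\ \dots$$
One repetition gives convergence, continuity and idempotence together.

The proof therefore needs no invariant subgroups, no topology on $\operatorname{End}(G)$ or $\operatorname{Aut}(G)$, no semigroup theory, no stable image and no Hopf property. Even compared with a version of (C) unwound by hand, it omits the construction of the invariant base and puts no lemma in its place.

Section 2 is the whole proof. Sections 3–5 are supplements, and the proof does not depend on them.

## 2. Proof of Theorem 1

The letter $\pi$ denotes a quotient map $G\to G/N$ with $N$ open and normal. The definition $G=\varprojlim G/N$ gives two facts:

- a sequence in $G$ converges if its image under each $\pi$ is eventually constant;
- a map $e\colon G\to G$ is determined by the maps $\pi e$, and it is a continuous homomorphism if they all are.

**Proof.** If $g$ lies in a proper retract, then the retraction fixes $g$ and is not onto, so $g$ is not a test element.

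Conversely, suppose that $g$ lies in no proper retract, and let $\varphi$ be an endomorphism fixing $g$. Fix $\pi$. A homomorphism $G\to G/N$ is determined by its values on a finite generating set, so there are only finitely many. Hence $\pi\varphi^a=\pi\varphi^{a+b}$ for some $a,b\ge1$, and so $\pi\varphi^k=\pi\varphi^{k+b}$ for all $k\geq a$. With $m=m(\pi)=ab$, this gives
$$\pi\varphi^{m}=\pi\varphi^{2m}=\pi\varphi^{3m}=\cdots.\tag{1}$$
In particular, $\pi\varphi^{n!}=\pi\varphi^m$ for $n\ge m$. Since $\pi$ was arbitrary, the limit
$$e(x)=\lim_{n\to\infty}\varphi^{n!}(x)$$
exists for every $x\in G$, and $\pi e=\pi\varphi^m$. So $e$ is a continuous endomorphism, and it fixes $g$. By (1) again,
$$\pi e^2=\pi\varphi^m e=\lim_{n\to\infty}\pi\varphi^{m+n!}=\pi\varphi^m=\pi e .$$
Thus $e$ is a retraction whose image contains $g$, and so $e=\mathrm{id}$.

Now $\varphi$ is injective, because $\varphi(x)=\varphi(y)$ implies $e(x)=e(y)$. It is surjective, because $\varphi(G)$ is compact, hence closed, and so contains $e(G)=G$. ∎

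## 3. What the same proof gives

Finite generation was used only to know that

$$\text{for each }\pi,\text{ the set }\{\pi\varphi^k:k\ge1\}\text{ is finite.}\tag{$*$}$$

Condition $(*)$ also holds whenever $G$ has finitely many open subgroups of each index, which is the setting of [6, Theorem A]. Indeed, there are then finitely many possible kernels, and finitely many homomorphisms to $G/N$ with each kernel. So Theorem 1 holds for these groups too.

The group axioms played no role either. The proof applies to every finitely generated inverse limit of finite algebraic structures, such as rings or semigroups. The element $g$ may also be replaced by any subset.

The structural results on which (A) and (B) rest follow from (1) as by-products.

**Corollary 2** (cf. [6, Theorem A] and [7, Lemmas 3.2 and 3.4]). *Let $\varphi$ be an endomorphism of a profinite group $G$ satisfying $(*)$, and let $e=\lim\varphi^{n!}$ be the retraction constructed above. Then*
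$$e(G)=\bigcap_k\varphi^k(G)=:H,\qquad \ker e=\operatorname{Con}(\varphi).$$
*Hence $G=\operatorname{Con}(\varphi)\rtimes H$. Moreover, $\varphi$ restricts to an automorphism of $H$.*

**Proof.** Each $\varphi^k(G)$ is closed, so $e(G)\subseteq H$. Conversely, let $x\in H$. Given $\pi$, write $x=\varphi^m(y)$ with $m=m(\pi)$. Then
$$\pi e(x)=\pi\varphi^{2m}(y)=\pi\varphi^m(y)=\pi(x).$$
So $x=e(x)\in e(G)$.

Clearly $\operatorname{Con}(\varphi)\subseteq\ker e$. By continuity, $\varphi$ commutes with $e$. So if $e(x)=1$, then $\pi\varphi^{m+k}(x)=\pi e\varphi^k(x)=1$ for all $k\geq 0$, and $x\in\operatorname{Con}(\varphi)$.

Finally, $\varphi(H)\subseteq H$ and $e|_H=\mathrm{id}$, so the last paragraph of the proof of Theorem 1 applies to $\varphi|_H$. ∎

## 4. Finite generation cannot be dropped

The next example extends the classical observation that $(1,2)$ lies in no proper direct summand of $\mathbb Z/2\oplus\mathbb Z/8$.

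**Proposition 3.** *In the abelian pro-$2$ group $G=\prod_{i\ge0}\mathbb Z/2^{2i+1}$, the element $g=(2^i)_{i\ge0}$ lies in no proper retract, but it is not a test element.*

**Proof.** The endomorphism given by $\varphi(x)_i=x_{i+1}-x_i \bmod 2^{2i+1}$ fixes $g$ and kills $(1,1,1,\dots)$. So $g$ is not a test element.

Let $r$ be a retraction fixing $g$, and put $f=\mathrm{id}-r$. Then $f^2=f$ and $f(g)=0$. We show that $f=0$.

Let $b_j$ be the standard generator of the $j$th factor, and let $a_{ij}$ be the $i$th coordinate of $f(b_j)$. For $j<i$, the relation $2^{2j+1}b_j=0$ shows that $2^{2(i-j)}$ divides $a_{ij}$. For fixed $i$, continuity shows that almost all $a_{ij}$ vanish and that
$$\sum_j2^ja_{ij}=f(g)_i=0\quad\text{in }\mathbb Z/2^{2i+1}.$$
Every term with $j\ne i$ is divisible by $2^{i+1}$, so $a_{ii}$ is even. Thus $a_{ij}$ is even whenever $i\ge j$, that is,
$$f(b_j)\in\langle b_0,\dots,b_{j-1}\rangle+2G.$$
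Applying $f=f^2$ and using induction on $j$ gives $f(b_j)\in2G$ for all $j$. The $b_j$ generate $G$ and $2G$ is closed, so $f(G)\subseteq2G$. Therefore $f(G)=f^k(G)\subseteq2^kG$ for every $k\geq 1$, and $f=0$. ∎

## 5. The orbit and density theorems

The abstract of [7] states two further theorems. Both have short proofs.

### Automorphic orbits

We use the standard properties of the Frattini subgroup $\Phi(G)=\overline{G^p[G,G]}$ of a finitely generated pro-$p$ group. The quotient $G/\Phi(G)$ is a finite $\mathbb F_p$-vector space, and a closed subgroup mapping onto it equals $G$.

**Theorem 4** ([7, Theorem 4.5]). *Let $G$ be a finitely generated pro-$p$ group such that $\operatorname{Aut}(G)$ is transitive on the nonzero vectors of $V=G/\Phi(G)$, for example a free pro-$p$ group of finite rank. Let $O$ be the $\operatorname{Aut}(G)$-orbit of an element $u\ne1$. Then every endomorphism $\varphi$ with $\varphi(O)\subseteq O$ is an automorphism.*

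**Proof.** Suppose that $\varphi$ is not an automorphism. By Corollary 2 it is not onto. So the induced map on $V$ is not onto, and it kills some $v\ne0$.

Among the endomorphisms mapping $O$ into $O$, choose $\psi$ with $\dim\psi(V)$ least. If $\psi(V)\neq0$, there is an automorphism $\alpha$ with $v\in\alpha\psi(V)$, and then $\varphi\alpha\psi$ contradicts minimality. Hence $\psi(G)\subseteq\Phi(G)$. After composing $\psi$ on the left with an automorphism, we may also assume that $\psi(u)=u$.

Let $e=\lim\psi^{n!}$ and $R=e(G)$. Then $u\in R\subseteq\Phi(G)$, and
$$R=e(R)\subseteq e(\Phi(G))\subseteq\Phi(R).$$
So $R=1$, contradicting $u\ne1$. ∎

### Density of test elements

Here groups are discrete. As in [7], we use Turner's theorem [9]: *an element of a free group of finite rank that lies in no proper retract is a test element.* We also use the classical facts that subgroups of free groups are free and that free groups of finite rank are Hopfian. The choices of the prime $p$ and the word $s$ below come from [7], but no pro-$p$ theory is needed.

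**Theorem 5** ([7, Theorem 7.5]). *Let $F$ be free on $x_1,\dots,x_n$. Every coset $wN$ of a normal subgroup of finite index contains a test element.*

**Proof.** Choose a prime $p$ not dividing $|F:N|$. For $K\le F$ write $K^*=K^p[K,K]$, and put $s=x_1^p\cdots x_n^p$. The normal subgroup $F^{**}$ has finite $p$-power index, so $NF^{**}=F$. Hence there is an element $t\in wN\cap sF^{**}$.

Suppose that $t$ lies in a proper retract $R=r(F)$, where $r$ is a retraction. Then $r$ is not injective, so the free group $R$ has rank less than $n$ by the Hopf property. Therefore $R$ lies in the kernel $M$ of some epimorphism $\chi\colon F\to\mathbb Z/p$. Since $t\in F^*$, we have $t=r(t)\in R^*\subseteq M^*$. Also $F^{**}\subseteq M^*$, because $F^*\subseteq M$. So $s\in M^*$.

Choose $j$ with $\chi(x_j)\ne0$. Let $\mathbb Z/p$ act on $\mathbb F_p^{\,p}$ by cyclic shifts, and define $\theta\colon F\to\mathbb F_p^{\,p}\rtimes\mathbb Z/p$ by
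$$\theta(x_j)=\big((1,0,\dots,0),\chi(x_j)\big),\qquad\theta(x_i)=\big(0,\chi(x_i)\big)\quad(i\ne j).$$
Then $\theta(M)\subseteq\mathbb F_p^{\,p}$, so $\theta$ kills $M^*$. But $\theta(s)=\theta(x_j)^p=((1,\dots,1),0)$ is nontrivial, a contradiction. By Turner's theorem, $t$ is a test element. ∎
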